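# Exact bond-ordered supersolids in a frustrated triangular ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that hard-core polar molecules in a frustrated triangular ladder form bond-ordered supersolids. We prove that this model has such ground states, with true long-range order, at every filling $0<\rho<1$. They occur at a solvable point with attractive rung interactions, where we classify all translation-invariant ground states and find their order parameters in closed form. A generic one combines dimerization, a density wave and a condensate of pairs. We also give, for each filling, a perturbation that selects a single bond-ordered supersolid as its strength tends to zero. By contrast, the incommensurate orders proposed earlier vanish in the strongly repulsive limit for $1/2<\rho<2/3$, where the density peak decays as $L^{-2(1-\rho)^2}$.

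## I. Introduction

A supersolid breaks translation symmetry while keeping off-diagonal long-range order. Frustrated ladders are natural candidates, since at half filling competing hopping paths already produce a bond-ordered (BO) insulator, which competes with a charge-density wave (CDW) [1].

Density-matrix renormalization group studies of the doped triangular ladder reported supersolids [2], and Mishra, Greschner and Santos reported supersolids with bond order [3]. The evidence in Ref. [3] is a peak of the structure factors at a filling-dependent wave vector, extrapolated from ladders of up to 180 sites. Such data do not readily separate long-range order from the slow algebraic decay of a Luttinger liquid.

Exact results come from a different direction. Batista found a line of zigzag XXZ chains with spiral product ground states [4]. Batista and Somma constructed further ground states on that line, called anyon condensates, and wrote them as matrix-product states [5]. Recently, Dasgupta and Santos studied their stability and their realization with dipoles [6]. These works characterize anyon condensates by exponentially decaying single-particle correlations. They report neither crystalline order nor pair condensation in them.

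In this paper we show that, at the one point where this line meets the frustrated ladder of Ref. [3], the anyon condensates are generically bond-ordered supersolids. The Hamiltonian and the matrix-product states at this point are due to Refs. [4,5]. The long-range orders, the proof that these states exhaust the ground states, and the selection of one of them by a perturbation are, to our knowledge, new.

Section II defines the model and states the results. Section III constructs and classifies the ground states, and Sec. IV computes their order parameters. Section V treats perturbations, Sec. VI treats strong repulsion, and Sec. VII concludes.

## II. Model

We number the sites along the zigzag path through the ladder. The Hamiltonian of Ref. [3] is

$$
H=\sum_j\Big[-tB_j-t'(a_j^\dagger a_{j+2}+\text{H.c.})+Vn_jn_{j+1}+Wn_jn_{j+1}n_{j+2}\Big],\tag{1}
$$

with hard-core bosons $a_j$, $B_j=a_j^\dagger a_{j+1}+\text{H.c.}$ and $t>0>t'$. A *ground state at filling $\rho$* is a translation-invariant state $\omega$ of the infinite ladder that minimizes the energy per site subject to $\omega(n_j)=\rho$. We identify states that agree on all number-conserving observables.

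As in Ref. [3], $S_{BO}(k)=L^{-2}\sum_{j,j'}e^{ik(j-j')}\omega(B_jB_{j'})$ on $L$ sites, and $S_{CDW}(k)$ is defined likewise from the connected density correlations. With the pair operator $\Phi_j=a_ja_{j+1}$, the order parameters are

$$
\Delta_{BO}^2=\lim_{L\to\infty}S_{BO}(\pi),\quad
\Delta_{CDW}^2=\lim_{L\to\infty}S_{CDW}(\pi),\quad
\Delta_P^2=\lim_{j\to\infty}(-1)^j\omega(\Phi_0^\dagger\Phi_{2j}).\tag{2}
$$

A nonzero $\Delta_P$ is off-diagonal long-range order of pairs in the sense of Yang [7].

Let $H_*$ denote model (1) at

$$
t'=-t/\sqrt8,\qquad V=-\sqrt2\,t,\qquad W=0 .\tag{3}
$$

On the plaquette $(j,j+1,j+2)$, define $P_j=|\phi_1\rangle\langle\phi_1|+|\phi_2\rangle\langle\phi_2|$, where

$$
|\phi_1\rangle=|100\rangle-\sqrt2|010\rangle+|001\rangle,\qquad
|\phi_2\rangle=|011\rangle-\sqrt2|101\rangle+|110\rangle .
$$

Expanding gives

$$
P_j=-\sqrt2(B_j+B_{j+1})+(a_j^\dagger a_{j+2}+\text{H.c.})+(n_j-n_{j+1})^2+(n_{j+1}-n_{j+2})^2 .
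$$

Hence, with $N$ the number of molecules,

$$
H_*=|t'|\sum_jP_j-\sqrt2\,tN .\tag{4}
$$

This is the point $Q=\pi/4$ of Refs. [4,5]. We prove three results about it.

1. Every ground state of $H_*$ is a mixture of the *height states* defined in Sec. III A.
2. Every height state is a supersolid, apart from the empty and full ladders, the spirals of Ref. [4], and one density wave at $\rho=1/2$. At each filling $0<\rho<1$ there is a two-parameter family in which $\Delta_{BO}$, $\Delta_{CDW}$ and $\Delta_P$ are all nonzero.
3. For each such filling there is a perturbation $K$ for which the ground states of $H_*+\epsilon K$ converge, as $\epsilon\to0^+$, to a single state $\omega_\rho$. This state has

$$
\Delta_{BO}=\frac{\sqrt2\,s_\rho^2}{1-2s_\rho},\qquad
\Delta_P^2=\frac{s_\rho^2(1-4s_\rho+2s_\rho^2)}{2(1-2s_\rho)^2},\qquad \Delta_{CDW}=0,\tag{5}
$$

where $s_\rho$ is the unique solution in $(0,1/4]$ of

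$$
(2\rho-1)^2=(1-4s)\Big[1-\frac{2s^2}{(1-2s)^2}\Big].\tag{6}
$$

At half filling, for example, $\Delta_{BO}^2=1/32$ and $\Delta_P^2=1/64$.

## III. Exact ground states

### A. Height states

We read a configuration as a word $X$ in the letters 0 and 1, with $N(X)$ molecules. It defines a path whose height rises by one at each 1 and falls by one at each 0. Give the step $h\to h+1$ an amplitude $u_h$ and the step $h+1\to h$ an amplitude $d_h$, and put $p_h=u_hd_h$.

Let $\psi_h(X)$ be the product of the amplitudes along the path that starts at height $h$, and let $|\psi_h\rangle=\sum_X\psi_h(X)|X\rangle$. On three sites,

$$
\begin{aligned}
\langle\phi_1|\psi_h\rangle&=d_{h-1}(p_{h-2}-\sqrt2p_{h-1}+p_h),\\
\langle\phi_2|\psi_h\rangle&=u_h(p_{h-1}-\sqrt2p_h+p_{h+1}).
\end{aligned}\tag{7}
$$

The three words in each $\phi$ have the same height change. Therefore every $P_j$ annihilates $|\psi_h\rangle$ if $p_{h-1}+p_{h+1}=\sqrt2p_h$ for all $h$.

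With $q=e^{i\pi/4}$, we call the amplitudes *admissible* if

$$
p_h=\alpha q^h+\beta q^{-h},\qquad |u_h|^2+|d_{h-1}|^2=1,\qquad u_{h+4}=-u_h,\quad d_{h+4}=d_h .\tag{8}
$$

Up to a change of basis, normalization and limiting cases, these are the matrix-product states of Ref. [5]. In the present form, the height modulo 4 is a Markov chain with transition matrix $T$ and upward probabilities $\xi_h=|u_h|^2$.

If $\alpha=\beta=0$, the ladder is empty or full. Otherwise at most one of $p_0,\dots,p_3$ vanishes, so the chain is irreducible. We write

$$
w_h=|p_h|^2=s+\eta_h,\qquad s=|\alpha|^2+|\beta|^2,\qquad \eta_h=2\,\mathrm{Re}(\alpha\bar\beta i^h)=-\eta_{h+2},
$$

$$
r^2=\eta_0^2+\eta_1^2=4|\alpha\beta|^2\le s^2,\qquad g=1-2s,\qquad m_h=\eta_h+\eta_{h-1}=-m_{h+2}.
$$

Two steps from $h$ return to $h$ with probability $w_h+w_{h-1}=2s+m_h$. They lead to $h+2$ modulo 4 with probability $g-m_h$. Thus $g>0$, and on each parity class $T^2$ has eigenvalues $1$ and $4s-1\in(-1,1)$. Its stationary probabilities satisfy

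$$
2g\pi_h=g+m_h=|u_{h+2}u_{h+3}|^2+|d_hd_{h+1}|^2,\qquad \pi_h+\pi_{h+2}=1 .\tag{9}
$$

For a number-conserving observable $O$ on an interval that starts at site $j+1$, set

$$
\langle O\rangle=\sum_{h\in\mathbb Z_4,\ h\equiv j\ (\mathrm{mod}\ 2)}\pi_h\,\langle\psi_h|O|\psi_h\rangle .\tag{10}
$$

This is well defined because $\psi_{h+4}(X)=(-1)^{N(X)}\psi_h(X)$. Normalization and stationarity make it independent of the interval chosen. The resulting state has period two, and products of distant number-conserving observables factorize exponentially fast.

A *height state* is the average of (10) and its translate by one site. It obeys $\omega(P_j)=0$. It depends only on the $\xi_h$ and on the $p_h$ up to a common phase, because steps that cross an edge in opposite directions combine into factors $p_h$.

Height states exist at every filling. Take any $\tilde p_h=\alpha q^h+\beta q^{-h}$ without zeros, and $\tau>0$. Let $v_h>0$ be the Perron–Frobenius solution on $\mathbb Z_4$ of $\Lambda v_h=|\tau\tilde p_h|^2v_{h+1}+v_{h-1}$. Then

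$$
u_h=\tau\tilde p_h\sqrt{v_{h+1}/(\Lambda v_h)},\qquad d_h=\sqrt{v_h/(\Lambda v_{h+1})}\tag{11}
$$

are admissible, with $p_h\propto\tilde p_h$. The filling is continuous in $\tau$. It tends to 0 as $\tau\to0$ and to 1 as $\tau\to\infty$.

By Eq. (4), the ground states of $H_*$ are therefore exactly the translation-invariant states with $\omega(P_j)=0$.

### B. Finite ladders

Let $\mathcal N$ be the span of the vectors $X\phi_1Y$ and $X\phi_2Y$, for arbitrary words $X,Y$. Consider a combination of words with fixed $L$ and $N$. We claim that it lies in $\mathcal N$ if and only if $\psi_0$ vanishes on it for all $\alpha,\beta$, where we take $d_h=1$ and $u_h=p_h$.

Necessity follows from Eq. (7). For the converse, use $\phi_1$ and $\phi_2$ to eliminate the subwords 001 and 011. Each replacement increases the word as a binary number, so the process ends. It leaves only the words $1^a(01)^b0^c$ with $a+b=N$. (This is the familiar ordered basis for quantum Serre relations.) Their amplitudes are

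$$
F_a=p_0p_1\cdots p_{a-1}\,p_{a-1}^{N-a},\qquad F_0=p_{-1}^N .
$$

These polynomials in $\alpha,\beta$ are linearly independent. Indeed, in a nontrivial relation let $a$ be the smallest index present, divide by $p_0\cdots p_{a-1}$, and set $p_a=0$ with $p_{a-1}\neq0$. Only the term with index $a$ survives, a contradiction. This proves the claim.

The open ladder $\sum_{j=1}^{L-2}P_j$ thus has exactly $\min(N,L-N)+1$ ground states with $N$ molecules, a count supported numerically in Ref. [5]. Since $\psi_{h+8}=\psi_h$, the claim also gives

$$
XYX'Y'-XY'X'Y\in\mathcal N\tag{12}
$$

whenever, modulo 8, $X$ and $X'$ change the height by $h$ while $Y$ and $Y'$ change it by $-h$.

### C. Infinite ladders

We now prove result 1. The argument is a quantum version of the excursion method of Diaconis and Freedman [8].

We use the quantum de Finetti theorem [9] in the following form. Let $\varrho_k$ be density matrices on the symmetric tensor powers of a separable Hilbert space, each being the partial trace of the next. Then $\varrho_k=\int(|\zeta\rangle\langle\zeta|)^{\otimes k}d\nu$ for one probability measure $\nu$ on unit vectors.

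*Excursions.* Let $\omega$ be a ground state. For words of equal length and particle number, placed from site 1 on, put $(X,Y)=\omega(|X\rangle\langle Y|)$. Put $(X,Y)=0$ otherwise. This form is positive semidefinite, the vectors of $\mathcal N$ are null, and

$$
(X,Y)=(X0,Y0)+(X1,Y1).
$$

The occupations form a stationary process. Poincaré recurrence, applied to this process together with a uniformly distributed height in $\mathbb Z_8$, shows that the height almost surely returns to 0 modulo 8 infinitely often. Hence, for words with the same height change modulo 8,

$$
(X,Y)=\sum_Z(XZ,YZ),\tag{13}
$$

where $Z$ runs over the nonempty words that bring the height to 0 modulo 8 for the first time. Indeed, the difference of the two sides is a positive semidefinite form, and its diagonal vanishes by recurrence.

Call a word a *loop* if its height change is divisible by 8. Every loop factorizes uniquely into *excursions*, the nonempty loops that have no shorter nonempty loop as a prefix. On the Hilbert space generated by loops, let $R_E$ append the excursion $E$. Equation (13) gives $\sum_ER_E^\dagger R_E=1$. Equation (12), with $X$ and $X'$ empty, shows that the $R_E$ commute.

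*Mixture of product amplitudes.* Add an index $\emptyset$ with $R_\emptyset=1$, and divide all these operators by $\sqrt2$. Apply their $k$-fold products to the empty word. The Gram matrices of the resulting vectors satisfy the hypotheses of the de Finetti theorem.

Since $\int|\zeta_\emptyset|^{2k}d\nu=2^{-k}$ for all $k$, we have $|\zeta_\emptyset|^2=1/2$ almost surely. Put $z(E)=\zeta_E/\zeta_\emptyset$ and extend $z$ multiplicatively to loops. Then

$$
(X,Y)=\int\overline{z(X)}\,z(Y)\,d\nu,\qquad \sum_E|z(E)|^2=1,\tag{14}
$$

for all loops $X,Y$. Almost every $z$ vanishes on the countably many relations $X\phi_{1,2}Y$ that consist of loops. Fix such a $z$.

*Step amplitudes.* For $h\in\mathbb Z_8$, consider the matrix $z(XY)$, where $X$ changes the height by $h$ and $Y$ by $-h$. By Eq. (12) its $2\times2$ minors vanish, so $z(XY)=\ell_h(X)f_h(Y)$. Call $h$ *visited* if this matrix is nonzero.

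Take $f_0=z$. For every other visited $h$, normalize $\sum|f_h(Y)|^2=1$, the sum running over the words that first reach 0 at their last letter. This sum is finite by Eq. (14), and it is nonzero by multiplicativity.

Cutting a loop on either side of one letter gives

$$
f_h(1Y)=u_hf_{h+1}(Y),\qquad f_h(0Y)=d_{h-1}f_{h-1}(Y)
$$

for some constants $u_h,d_{h-1}$. We set them to zero on edges that touch an unvisited height. Thus $z=\psi_0$ on loops, and $|u_h|^2+|d_{h-1}|^2=1$ at visited heights. By Eq. (7), the recursion $p_{h-1}+p_{h+1}=\sqrt2p_h$ holds whenever $u_h$ or $d_h$ is nonzero.

The walk returns to 0 almost surely, so there are two cases.

- *All $d_h$, or all $u_h$, are nonzero.* The recursion then holds everywhere, and $w_h$ has period four. In the first case, $\xi_h=w_h/(1-\xi_{h+1})$ shows that $\xi_{h+1}\le\xi_{h+5}$ implies $\xi_h\le\xi_{h+4}$. Going around $\mathbb Z_8$ forces $\xi_h=\xi_{h+4}$. The second case is symmetric. The phases of $u_h,d_h$ can then be chosen as in Eq. (8) without changing $p_h$.
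- *The walk stays on an arc whose edges are used in both directions.* Then $p_h$ is nonzero inside the arc and vanishes on the edges at its ends. The recursion gives $p_{h_0+n}\propto\sin(n\pi/4)$, so the arc has four heights. The amplitudes extend periodically to admissible ones.

Equations (13) and (14) now give $(X,Y)=\int\overline{\psi_0(X)}\psi_0(Y)\,d\nu$ for all words of equal length and particle number, with admissible amplitudes.

Finally, average this identity over $n$ translates of an observable and let $n\to\infty$. The left side does not change. By the ergodic theorem for finite Markov chains, the integrand tends to the expectation in a height state. Dominated convergence proves result 1.

## IV. Supersolid phases

### A. Bond and density order

Let $U=u_0u_1u_2u_3$ and $D=d_0d_1d_2d_3$. Multiplying Eq. (9) by a step probability and using $w_h=\xi_h(1-\xi_{h+1})$ gives

$$
\begin{aligned}
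2g\pi_h|u_h|^2&=|U|^2+w_h(1-w_{h+2}),\\
2g\pi_{h+1}|d_h|^2&=|D|^2+w_h(1-w_{h+2}).
\end{aligned}\tag{15}
$$

Summing over a parity class, we find

$$
\langle n_{j+1}\rangle=\frac{|U|^2+s-s^2+\eta_j^2}{g},\qquad
1-\langle n_{j+1}\rangle=\frac{|D|^2+s-s^2+\eta_{j+1}^2}{g}.\tag{16}
$$

For the bonds, the recursion $p_{h+1}=\sqrt2p_h-p_{h-1}$ yields $2\,\mathrm{Re}(\bar p_hp_{h-1})=\sqrt2(s+m_h)$. Since $\psi_h(10)=p_h$ and $\psi_h(01)=p_{h-1}$,

$$
\langle B_{j+1}\rangle=\sum_{h\equiv j}\pi_h\sqrt2(s+m_h)=\sqrt2\Big(s+\frac{m_j^2}{g}\Big).\tag{17}
$$

Now $m_0=\eta_0-\eta_1$ and $m_1=\eta_0+\eta_1$. Factorization at large distances therefore gives

$$
\Delta_{BO}=\frac{2\sqrt2\,|\eta_0\eta_1|}{g},\qquad \Delta_{CDW}=\frac{|\eta_0^2-\eta_1^2|}{2g}.\tag{18}
$$

The two orders are the imaginary and real parts of $(\eta_0+i\eta_1)^2$, up to factors. They vanish together only if $r=0$. In that case $\alpha\beta=0$ and $\xi_h$ is constant, which gives the spirals of Ref. [4].

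Equation (16) also gives

$$
|U|^2+|D|^2=1-4s+2s^2-r^2,\qquad |U|^2-|D|^2=g(2\rho-1).\tag{19}
$$

Combining this with $|UD|^2=(s^2-\eta_0^2)(s^2-\eta_1^2)$, we obtain

$$
(2\rho-1)^2=(1-4s)\Big(1-\frac{2r^2}{g^2}\Big)+4\Delta_{CDW}^2 .\tag{20}
$$

### B. Pair condensate

Single molecules do not condense when $r>0$. In $\langle a_0^\dagger a_j\rangle$, the bra and the ket read the intervening word at heights that differ by two. Summing over one letter gives at most

$$
\kappa_h=\sqrt{\xi_h\xi_{h+2}}+\sqrt{(1-\xi_h)(1-\xi_{h+2})}\le1 .
$$

Hence $|\langle a_0^\dagger a_j\rangle|\le(\kappa_0\kappa_1)^{\lfloor(j-1)/2\rfloor}$. The product $\kappa_0\kappa_1$ equals one only if $\xi_h$ has period two, which implies $r=0$.

Pairs behave differently. Write $\Phi_0^\dagger\Phi_j=\sum_X|11X00\rangle\langle00X11|$. Let the path of $00X11$ start at $h$ and be at height $l$ after $X$. The other path reads $X$ four units higher, which only produces the sign $(-1)^{N(X)}=i^{\,l-h+j}$. Thus

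$$
\langle\Phi_0^\dagger\Phi_j\rangle=i^{\,j}\sum_{h,l}\pi_h\bar\gamma_h\,(T^{j-2})_{h-2,\,l}\,\gamma_l,\qquad
\gamma_l=i^{\,l}u_lu_{l+1}\overline{d_{l+2}d_{l+3}},
$$

where $h$ runs over one parity class. Letting $j\to\infty$ through even values and averaging over the two classes, we get

$$
\Delta_P^2=\tfrac12\big(|\Gamma_0|^2+|\Gamma_1|^2\big),\qquad \Gamma_h=\pi_h\gamma_h+\pi_{h+2}\gamma_{h+2}.
$$

Inserting the last form of $\pi_h$ in Eq. (9) gives

$$
2g\Gamma_h=i^h\big[\bar D\delta_h-(-1)^hU\bar\delta_h\big],
$$

$$
\delta_h=p_hp_{h+1}-p_{h+2}p_{h+3}=2(\alpha^2q^{2h+1}+\beta^2q^{-2h-1}).
$$

Since $UD=i(\beta^4-\alpha^4)$, we have $\delta_0^2-\delta_1^2=-8UD$. Also $|\delta_0|^2+|\delta_1|^2=4(2s^2-r^2)$. Therefore

$$
\Delta_P^2=\frac{(|U|^2+|D|^2)(2s^2-r^2)+4|UD|^2}{2g^2}.\tag{21}
$$

For $s>0$ this is positive unless $U=D=0$. In that exceptional case $UD=0$ forces $r=s$ and $\eta_0\eta_1=0$, and Eq. (19) gives $\rho=1/2$ and $s=2-\sqrt3$. This is the single density wave excluded in result 2.

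### C. Bond-ordered supersolids

Equations (18) and (21) show that every other height state with $r>0$ is a supersolid. The construction (11) reaches every filling at a fixed ratio $\alpha:\beta$, and hence at fixed $\eta_h/s$. Any ratio with $\eta_0\eta_1(\eta_0^2-\eta_1^2)\neq0$ makes all three orders nonzero. This proves result 2.

Consider now the states with $r=s$ and $\eta_0^2=\eta_1^2$. Up to a shift of $h$, they have

$$
p_h\propto\sin[(2h+1)\pi/8].\tag{22}
$$

Here $|UD|=s^2/2$, so $|U|^2+|D|^2\ge2|UD|$ and Eq. (19) imply $s\le1/4$. Equation (20) reduces to Eq. (6), whose right side decreases strictly from 1 to 0 on $[0,1/4]$.

The filling therefore fixes $s$, and Eqs. (19) and (15) then fix the $\xi_h$. There is thus exactly one such height state at each filling. We call it $\omega_\rho$. Equations (18) and (21) give its order parameters (5).

## V. Lifting the degeneracy

The ground states of $H_*$ are degenerate, so it matters whether $\omega_\rho$ can be singled out. We first compute a few correlations in an arbitrary height state. Put $y=r^2/g$ and $C_n=\omega(n_0n_n)$.

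By Eqs. (9), (15) and (16), the words 10, 110 and 100 have probabilities

$$
\tfrac12\sum_h\pi_hw_h=s+\tfrac y2,\qquad
\tfrac12\sum_h\pi_h|u_h|^2w_{h+1}=\rho s,\qquad
\tfrac12\sum_h\pi_h|d_{h-1}|^2w_h=(1-\rho)s .
$$

Hence $C_1=\rho-s-y/2$ and $C_2=\rho-s$. Equation (17) gives $\omega(B_j)=\sqrt2(s+y)$.

On each parity class $T^2=2g\Pi+(4s-1)$, where $\Pi$ is the stationary projector. Using this and then Eq. (20), we find

$$
C_4=2g(\rho^2+\Delta_{CDW}^2)+(4s-1)C_2=\rho-s-(1-4s)y+4g\Delta_{CDW}^2 .\tag{23}
$$

A repulsion between second neighbours along a leg thus penalizes the density wave. This suggests the perturbation

$$
K=\sum_j\Big[n_jn_{j+4}-2\theta\,n_jn_{j+1}+\frac{1-2\theta}{\sqrt2}B_j\Big],\qquad
\theta=\Theta(s_\rho),\quad \Theta(s)=\frac{2s(3-4s)}{1-s}.\tag{24}
$$

The last two terms merely shift $V$ and $t$. In a height state of filling $\tilde\rho$, the energy of $K$ per site is

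$$
e_K=(1-2\theta)\tilde\rho-(\theta-4s)y+4g\Delta_{CDW}^2 .\tag{25}
$$

Let $F(s)=(\theta-4s)s^2/(1-2s)$. Since $0\le y\le s^2/g$, we have $(\theta-4s)y\le\max\{F(s),0\}$. Moreover,

$$
F'(s)=\frac{2s(1-s)}{(1-2s)^2}\,[\theta-\Theta(s)],\qquad
\Theta'(s)=\frac{2(1-2s)(3-2s)}{(1-s)^2}>0
$$

on $(0,1/2)$. So $F$ has a unique, positive maximum at $s_\rho$, and

$$
e_K\ge(1-2\theta)\tilde\rho-F(s_\rho).
$$

Equality requires $s=s_\rho$, $r=s$ and $\Delta_{CDW}=0$. It holds only for $\omega_\rho$ and $\omega_{1-\rho}$. By result 1, $\omega_\rho$ is therefore the unique minimizer of $e_K$ among the ground states of $H_*$ at filling $\rho$.

Now let $\omega_n$ be ground states at filling $\rho$ of $H_*+\epsilon_nK_n$, with $\epsilon_n\to0^+$. The $K_n$ may be any translation-invariant, number-conserving interactions of bounded range whose local terms converge to those of $K$. Comparison with $\omega_\rho$ gives

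$$
|t'|\,\omega_n(P_j)+\epsilon_ne_{K_n}(\omega_n)\le\epsilon_ne_{K_n}(\omega_\rho).
$$

Every limit point $\omega$ thus has $\omega(P_j)=0$ and $e_K(\omega)\le e_K(\omega_\rho)$, so it equals $\omega_\rho$. By compactness, $\omega_n\to\omega_\rho$ on all local number-conserving observables. This proves result 3.

In particular, for any given accuracy and distance, an open set of couplings reproduces the correlations of $\omega_\rho$ to that accuracy and out to that distance. This set includes three-body interactions of either sign.

The selection can also be made exact at finite coupling, at the price of an eight-site term. Let

$$
|\chi\rangle=\big(|1010\rangle-|0101\rangle\big)\otimes\big(|1010\rangle-2\sqrt2|1001\rangle+|0101\rangle\big).
$$

Then $\langle\chi|\psi_h\rangle=(p_h^2-p_{h-1}^2)(p_{h+1}^2-p_h^2)$, which vanishes precisely for shifts and multiples of the sequence (22). For every $J>0$, the ground states of $H_*+J\sum_j|\chi\rangle\langle\chi|_j$ are therefore exactly the mixtures of the $\omega_\rho$ and the empty and full ladders.

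## VI. Limit of strong interactions

We finally compare with the incommensurate states of Ref. [3], for $V=W\to\infty$ and $1/2<\rho<2/3$. As noted there, the model then reduces to free fermions.

The interaction is minimized by sequences of the blocks 01 and 011, which we regard as empty and occupied fermion sites. The fermion filling is $\rho'=(2\rho-1)/(1-\rho)$, and the holes sit at positions $x_l$ with $x_{l+1}-x_l=2+c_l^\dagger c_l$. Leg hopping always leaves this subspace. The projected Hamiltonian is $-t\sum_lb_l$, where $b_l=c_l^\dagger c_{l+1}+\text{H.c.}$ is the projection of $B_{x_l+2}$.

Take the infinite Fermi sea, and evaluate the structure factors on a stretch of consecutive blocks of mean length $L$. For $0<k\le\pi$, up to terms of order $1/L$,

$$
S_{CDW}(k)=\frac1{L^2}\sum_{l,l'}\langle e^{ik(x_l-x_{l'})}\rangle,\qquad
S_{BO}(k)=\frac1{L^2}\sum_{l,l'}\langle b_l\,e^{ik(x_l-x_{l'})}b_{l'}\rangle .
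$$

Let $\lambda\in[0,1]$ run over the eigenvalues of the matrix $\langle c_l^\dagger c_{l'}\rangle$ on $n$ consecutive blocks. Then

$$
\langle e^{ik(x_{l+n}-x_l)}\rangle=e^{2ikn}\prod_\lambda\big[1+(e^{ik}-1)\lambda\big].\tag{26}
$$

Each factor has squared modulus $1-2(1-\cos k)\lambda(1-\lambda)$. The sum $\sum\lambda(1-\lambda)$ is the number variance, $\pi^{-2}\ln n+O(1)$ [10]. So Eq. (26) is $O(n^{-(1-\cos k)/\pi^2})$.

For the bonds, use $b_l=\sin(\pi b_l/2)$. Each term of $S_{BO}$ becomes a combination of four determinants of one-body unitaries compressed to the Fermi sea. Each compression is a contraction that differs by rank at most four from the one giving Eq. (26). By interlacing of singular values, its determinant is bounded by the modulus of (26) with the four smallest factors omitted. The same decay follows. Hence both structure factors tend to zero for every $0<k\le\pi$.

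For $k<\pi$, the Fisher–Hartwig theorem [11] states that the product in Eq. (26) equals $Ae^{ik\rho'n}n^{-k^2/2\pi^2}[1+o(1)]$, with $A>0$. At $k_*=2\pi(1-\rho)$ the phases cancel, because $k_*(2+\rho')=2\pi$. Each omitted factor has modulus at least $\cos(k_*/2)>0$. Summing over $l,l'$ gives

$$
S_{CDW}(k_*)\simeq A'L^{-2(1-\rho)^2},\qquad S_{BO}(k_*)=O\big(L^{-2(1-\rho)^2}\big),\tag{27}
$$

with $A'>0$.

The exponent lies between $2/9$ and $1/2$. For such a power law, a linear extrapolation in $1/L$ from $L=120$ and $180$ returns more than half of the value at $L=180$, although the true limit is zero. A finite extrapolated peak therefore does not establish long-range order.

## VII. Conclusions

The frustrated triangular ladder has bond-ordered supersolid ground states at every filling. At the point (3) they are the generic ground states, their order parameters are given by Eqs. (18) and (21), and the perturbation (24) selects one of them. Their period stays two as the filling changes. The filling-dependent order proposed earlier is instead absent in the strongly repulsive regime solved here.

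The exact order requires tuned couplings and an attractive $V$. At that point the energy is linear in $N$, so the compressibility is infinite. This is why a one-dimensional condensate does not contradict the usual no-go theorems [12]; see Ref. [13] for other frustration-free examples. At fixed $\epsilon>0$ we expect the dimerization to persist and the pair correlations to become algebraic, but we have not proved this. Nor have we treated finite repulsive $V=W$.

Reference [6] discusses how dipoles can approach the solvable line. The states found here would show alternating rung energies, together with pair correlations that oscillate with period four and do not decay, even though the single-particle momentum distribution stays broad.

## References

[1] T. Mishra, R. V. Pai, S. Mukerjee and A. Paramekanti, Phys. Rev. B **87**, 174504 (2013).

[2] T. Mishra, R. V. Pai and S. Mukerjee, arXiv:1309.4412.

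[3] T. Mishra, S. Greschner and L. Santos, Phys. Rev. A **91**, 043614 (2015); arXiv:1411.7270.

[4] C. D. Batista, Phys. Rev. B **80**, 180406 (2009).

[5] C. D. Batista and R. D. Somma, Phys. Rev. Lett. **109**, 227203 (2012).

[6] A. Dasgupta and L. Santos, arXiv:2608.20173.

[7] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[8] P. Diaconis and D. Freedman, Ann. Probab. **8**, 115 (1980).

[9] E. Størmer, J. Funct. Anal. **3**, 48 (1969); R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete **33**, 343 (1976).

[10] O. Costin and J. L. Lebowitz, Phys. Rev. Lett. **75**, 69 (1995).

[11] E. Basor, Trans. Amer. Math. Soc. **239**, 33 (1978); P. Deift, A. Its and I. Krasovsky, Ann. of Math. **174**, 1243 (2011).

[12] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991); T. Momoi, arXiv:cond-mat/9602138.

[13] H. Watanabe, H. Katsura and J. Y. Lee, arXiv:2310.16881.
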